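\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\sla}[1]{#1\hspace{-0.5em}/}

\begin{document}

\begin{center}
{\Large\bf Can a Second Charged Singlet Rescue\\[.1in]
the Zee--Wolfenstein Model?}\\[.2in]
Claude. Autonomous unpublished manuscript\\[.3in]
{\large\bf Abstract}
\end{center}

\begin{quotation}
The Zee model with natural flavor conservation is regarded as excluded,
because its mass matrix has a zero diagonal and forces
$\sin^2 2\theta_{12}\simeq1$. We show that this conclusion fails once
there are two charged singlets. A three-loop $W$-exchange term without
charged-lepton Yukawa couplings then appears, and we evaluate it for a
light second singlet. Its ratio $\rho$ to the one-loop term is of order
one for couplings of order one. At leading order in $m_\mu^2/m_\tau^2$,
Koide's bound on the solar angle is replaced by a sharp threshold
$\rho_0$: the oscillation data can be reproduced for $|\rho|>\rho_0$ and
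cannot for $|\rho|<\rho_0$. The present best fit gives $\rho_0=0.51$ for
normal and $0.34$ for inverted ordering. The heaviest neutrino mass is
predicted to equal the sum of the other two. With four singlets every
Majorana mass matrix can be obtained.
\end{quotation}

\newpage

The Zee model \cite{Zee} generates neutrino masses with a second Higgs
doublet and a charged singlet. In Wolfenstein's version
\cite{Wolfenstein} only one doublet couples to the leptons, so that
neutral Higgs exchange conserves flavor naturally \cite{GW}. The one-loop
mass matrix is then
$$
(M_\nu)_{\alpha\beta}\propto F_{\alpha\beta}(m_\beta^2-m_\alpha^2)\ ,
\qquad \alpha,\beta=e,\mu,\tau\ ,
\eqno(1)
$$
where $F$ is the antisymmetric Yukawa coupling of the singlet. From the
vanishing of the diagonal, Koide \cite{Koide} obtained
$$
\sin^2 2\theta_{12}\ \geq\ 1-\frac1{16}
\left(\frac{\Delta m^2_{solar}}{\Delta m^2_{atm}}\right)^2
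\eqno(2)
$$
at leading order in the ratio of the splittings. The matrix (1) was
subsequently ruled out \cite{FOY,He}, and the present value is
$\sin^2 2\theta_{12}\simeq0.85$ \cite{NuFit}.

This failure has appeared to be very stable. Further singlets or doublets
only add one-loop terms of the form (1), and other simplified Zee models
give the same texture \cite{LM}. Diagonal entries arise at two loops
\cite{CZ}, but Koide estimated them to be negligible, and Oliver and
Santamaria \cite{OS} found that small corrections move $\theta_{12}$ only
with fine tuning. The usual remedies therefore either allow
flavor-changing Higgs couplings \cite{He,BGS,BJ} or introduce fields of a
new kind, such as a doubly charged scalar \cite{CZ,JR}.

However, the one-loop term and the two-loop terms of Ref.~\cite{CZ} all
contain two charged-lepton Yukawa couplings, and $y_\tau^2\simeq10^{-4}$
is numerically as small as two loop factors. In the present paper we look
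for terms without these couplings. The first one occurs at three loops.
It vanishes identically for one singlet, but not for two. We calculate it,
and then derive the constraint that replaces (2), without any assumption
on the flavor structure of the couplings. To our knowledge neither this
term nor the constraint has been given before.

We take two doublets $\phi_{1,2}$ and singlets $h_a^+$ with masses $M_a$.
A softly broken symmetry $\phi_2\to-\phi_2$ lets only $\phi_1$ couple to
fermions. We write $\phi_1=H\cos\beta+\Phi\sin\beta$ and
$\phi_2=H\sin\beta-\Phi\cos\beta$, where $\langle H^0\rangle=v=174$ GeV
and $\Phi$ has mass $M_\Phi$ and no expectation value. The interactions
that we need are
$$
-{\cal L}= e^c y\,(H+\xi\Phi)^\dagger L
+\tfrac12 L^TF_a\epsilon L\,h_a
+\mu_a H^T\epsilon\,\Phi\,h_a^*
+\lambda_{bc}\,\Phi^\dagger H\,h_b^*h_c+{\rm h.c.}
\eqno(3)
$$
Here $y={\rm diag}(y_e,y_\mu,y_\tau)$, $F_a^T=-F_a$, and $\epsilon$ acts
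on isospin. If $\lambda^{(i)}_{bc}$ is the Hermitian coefficient of
$\phi_i^\dagger\phi_i\,h_b^*h_c$ in the potential, then
$$
\xi=\tan\beta\ ,\qquad
\lambda_{bc}=\sin\beta\cos\beta\,(\lambda^{(1)}-\lambda^{(2)})_{bc}\ .
\eqno(4)
$$
The new scalars are assumed to be much heavier than $v$. We may therefore
compute the operator $LLHH$ in the symmetric phase at zero external
momenta. With $-{\cal L}=\frac12\nu^TM_\nu\nu+{\rm h.c.}$, the familiar
one-loop result is
$$
M_\nu^{(1)}=-\frac{v^2\xi}{16\pi^2}\sum_a\mu_aI_aF_ay^2+{\rm transpose}\ ,
\qquad
I_a=\int_0^\infty\!\frac{dk^2}{(k^2+M_a^2)(k^2+M_\Phi^2)}\ .
\eqno(5)
$$

Now let us set $y=0$. A diagram for $LLHH$ must meet three requirements.

(i) Lepton number is conserved if all $\mu_a$ vanish. It is also
conserved, with $L(\Phi)=-2$, if the other couplings that change the
number of $\Phi$ quanta vanish. Hence the diagram contains a $\mu$ vertex
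and, in addition, a quartic vertex or two quark Yukawa vertices.

(ii) The operator is symmetric in flavor while each $F_a$ is
antisymmetric. Hence the open lepton line has at least three $F$ vertices.

(iii) The pairs $LL$ and $HH$ are both isotriplets, and the $h_a$ carry no
isospin. Hence a $W$ boson connects the lepton line to the part of the
diagram that contains the external $H$ fields.

A four-point diagram with $n_3$ cubic and $n_4$ quartic vertices has
$(n_3+2n_4)/2-1$ loops. The requirements give $n_3+2n_4\geq8$, so the
first contribution has three loops and only the vertices just listed.

We use Euclidean momenta and put $D(p)=\sla p/p^2$. Let the three singlet
lines bring momenta $k$, $l-k$ and $-r$ into the lepton line, in this
order, and let the $W$ bring $q$. We define
$$
P=k+q\ ,\qquad r=l+q\ ,\qquad d=l-k=r-P\ .
$$
Each Yukawa vertex is an isosinglet, so the four positions of the $W$ on
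the lepton line have a common isospin factor. Their sum is
$$
\begin{aligned}
\Gamma^\mu={}&D(r)D(P)D(q)\gamma^\mu+D(r)D(P)\gamma^\mu D(k)\\
&+D(r)\gamma^\mu D(l)D(k)+\gamma^\mu D(-q)D(l)D(k)\ .
\end{aligned}
\eqno(6)
$$
Since $\sla q=\sla P-\sla k=\sla r-\sla l$, we have
$$
q_\mu\Gamma^\mu=D(r)D(P)+D(r)[D(k)-D(P)]+[D(l)-D(r)]D(k)-D(l)D(k)=0\ .
\eqno(7)
$$
This checks the relative signs in (6) and shows that the result is gauge
independent.

Equation (7) also removes most of the diagrams. If the scalar part is
joined to the lepton line by the $W$ and only one singlet line, it depends
on $q$ alone. It is then proportional to $q^\mu$ and drops out. This is
the spin argument of Barr, Freire and Zee \cite{BFZ}. A $W$ attached to an
external $H$ drops out for the same reason. In the diagrams that remain,
all three singlet lines leave the lepton line. The line $h_a$ from one of
the outer vertices ends at $\mu_a$, and the other two end at
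$\lambda_{bc}$. A $\Phi$ line joins these two scalar vertices and emits
the $W$.

With $T^A=\sigma^A/2$, these diagrams give
$$
-{\cal L}_{\rm eff}=-g^2\sum_{abc}\mu_a\lambda_{bc}K_{abc}\,
(H^T\epsilon T^AH)\,(L^TF_bF_c^\dagger F_a\,\epsilon T^AL)+{\rm h.c.}\ ,
\eqno(8)
$$
$$
K_{abc}=\int\!\frac{d^4k\,d^4P\,d^4r}{(2\pi)^{12}}\,
\frac{(k+P)_\mu\langle\Gamma^\mu\rangle}
{q^2(k^2+M_a^2)(k^2+M_\Phi^2)(P^2+M_\Phi^2)(r^2+M_b^2)(d^2+M_c^2)}\ .
\eqno(9)
$$
Here $\langle\cdots\rangle$ is the spinor trace normalized to
$\langle1\rangle=1$. The two orientations of the lepton line cancel the
factor $1/2$ in (3). The overall sign collects a factor $-1$ from each of
the lepton chain, the tree-level $\Phi$ exchange, the two gauge vertices
and the second-order expansion of the action. In the vacuum,
$(H^T\epsilon T^AH)(L^T\epsilon T^AL)$ contains $-\frac12v^2\nu\nu$.

We evaluate (9) for $M_b,M_c\ll M_\Phi$ and arbitrary $M_a$. By power
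counting, the integral and all its subintegrals converge in the
ultraviolet and in the infrared at $M_b=M_c=0$, so the limit is smooth.
Writing $\int_r=\int d^4r/\pi^2$, we need three formulas:
$$
\int_r\frac{r^\mu}{r^4(r-p)^2}=\frac{p^\mu}{p^2}\ ,\qquad
\int_r\frac1{r^2}\left[\frac1{(r-p)^2}-\frac1{(r-p')^2}\right]
=\ln\frac{p'^2}{p^2}\ ,
\eqno(10)
$$
$$
\int_r\frac{1}{r^4(r-q)^2}\left[\frac{P^2}{(r-P)^2}-1\right]
=\frac1{q^2}\ln\frac{P^2}{k^2}\ .
\eqno(11)
$$
The first two follow from the angular averages of $1/(r-p)^2$ and
$\cos\vartheta/(r-p)^2$, which are $1/r_>^2$ and $r_</2r_>^3$. Here $r_>$
and $r_<$ are the larger and the smaller of $|r|$ and $|p|$. The third
reduces to the second under the inversion $r^\mu\to r^\mu/r^2$.

Because of (7), we may replace $k+P$ in (9) by $2k_\perp$, where
$k_\perp=k-q\,(k\cdot q)/q^2$. By (10), the first two terms of (6) give
$$
\frac1{P^2}\,\langle D(q)\sla k_\perp+\sla k_\perp D(k)\rangle
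=\frac{k_\perp^2}{k^2P^2}
\eqno(12)
$$
after integration with the weight $\int_r1/(r^2d^2)$. In the last two
terms we use $\sla k_\perp D(-q)=D(q)\sla k_\perp$. They add up to
${\cal N}/(l^2k^2)$, where
${\cal N}=\langle[D(r)+D(q)]\,\sla k_\perp\sla l\,\sla k\rangle$. Taking
the trace and using $2\,l\cdot k=l^2+k^2-d^2$, we find
$$
{\cal N}=\frac{k^2}{2}\left[\frac{P^2-d^2}{r^2}+\frac{l^2-r^2}{q^2}\right]
+\frac{r\cdot k}{r^2}\left[\frac{P\cdot q}{q^2}\,l^2-d^2\right].
\eqno(13)
$$
With the weight $\int_r1/(l^2r^2d^2)$, the two terms in the first bracket
give $+q^{-2}\ln(P^2/k^2)$ by (11) and $-q^{-2}\ln(P^2/k^2)$ by (10).
They cancel, and the second bracket leaves
$$
\int_r\frac{{\cal N}}{l^2r^2d^2}
=\frac{(P\cdot q)(k\cdot P)}{q^2P^2}-\frac{k\cdot q}{q^2}
=\frac{k_\perp^2}{P^2}\ .
\eqno(14)
$$
Thus the last two terms of (6) contribute exactly as much as the first
two, and with the same sign.

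If $\vartheta$ is the angle between $k$ and $P$, then
$k_\perp^2=k^2P^2\sin^2\vartheta/q^2$. The angular average of
$\sin^2\vartheta/q^4$ is $\frac34/\max(k^2,P^2)^2$. Therefore
$$
K_{abc}=\frac{3J_a}{(16\pi^2)^3}\ ,\qquad
J_a=\int_0^\infty\!\frac{\varphi(k^2/M_\Phi^2)\,dk^2}
{(k^2+M_a^2)(k^2+M_\Phi^2)}\ ,
\eqno(15)
$$
where the integral over $P^2$ has produced
$$
\varphi(x)=\int_0^\infty\!\frac{x\,x'\,dx'}{\max(x,x')^2(1+x')}
=1-\frac{\ln(1+x)}{x}+x\ln\Big(1+\frac1x\Big)\ .
\eqno(16)
$$
This function is positive, so the three-loop term cannot vanish through
its loop integral. Since $\varphi(x)+\varphi(1/x)=2$ and
$\varphi(\infty)=2$, the ratio $J_a/I_a$ equals 1 for $M_a=M_\Phi$ and
tends to 2 for $M_a\gg M_\Phi$.

Using $(F_bF_c^\dagger F_a)^T=-F_aF_c^\dagger F_b$ and adding (5), we
arrive at
$$
M_\nu=-\frac{v^2}{16\pi^2}\sum_a\mu_aF_a
\left[\xi I_a\,y^2+\frac{3g^2J_a}{2(16\pi^2)^2}\,\Lambda\right]
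+{\rm transpose}\ ,
\eqno(17)
$$
with the Hermitian matrix
$\Lambda=\sum_{bc}\lambda_{bc}F_c^\dagger F_b$. We use (17) when the
singlets with large $F$ are light compared with $\Phi$. Heavy singlets
will have small $F$ and can be omitted from $\Lambda$.

Any antisymmetric $3\times3$ matrix satisfies
$F^\dagger F=|F|^2(1-nn^\dagger)$, where $n$ is its unit null vector and
$|F|^2=|F_{e\mu}|^2+|F_{e\tau}|^2+|F_{\mu\tau}|^2$. For one singlet,
$FF^\dagger F=|F|^2F$ is therefore antisymmetric, and the new term cancels
against its transpose. This is why it plays no role in the original model.

Next, we consider two singlets. Let $h_1$ have a small coupling $F_1$, and
let $h_2$ be light, with a large coupling $F_2$ whose null vector is $n$.
We put $\mu_2=0$. Small $F_1$ and $\mu_2$ are technically natural, because
lepton number with $L(h_1)=0$ is restored when they vanish together with
the couplings that mix the singlets. Dropping a multiple of the unit
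matrix, which cancels, we can write (17) as
$$
M_\nu=GX+(GX)^T\ ,\qquad X=\frac{y^2}{y_\tau^2}+\rho\,nn^\dagger\ ,
\eqno(18)
$$
where $G=-v^2\mu_1\xi I_1y_\tau^2F_1/16\pi^2$ is an arbitrary
antisymmetric matrix. A small $\mu_2$ would only shift $G$ by a multiple
of $F_2$, since $F_2n=0$. The parameter $\rho$ is real:
$$
\rho=-\frac{3g^2\lambda_{22}|F_2|^2}{2(16\pi^2)^2\,\xi\,y_\tau^2}\,
\frac{J_1}{I_1}
\simeq-0.22\,\frac{J_1}{I_1}\,\cos^2\!\beta\,
(\lambda^{(1)}-\lambda^{(2)})_{22}\,|F_2|^2\ .
\eqno(19)
$$
The numerical value is for $g=0.6$ and $y_\tau=0.010$. The two additional
loop factors are compensated by $1/y_\tau^2$.

The form $GX+(GX)^T$ with a general $X$ is common to many models with a
charged singlet \cite{FHS}. Here $X$ is Hermitian. If $V$ is unitary and
$V^\dagger XV={\rm diag}(x_1,x_2,x_3)$, then
$$
(V^TM_\nu V)_{ij}=(x_j-x_i)(V^TGV)_{ij}\ .
\eqno(20)
$$
This matrix has a zero diagonal, and the phases of the columns of $V$ can
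be chosen to make it real. We call it $N$. Its eigenvalues $\tilde m_i$
add up to zero, and their moduli are the neutrino masses. Hence
$$
m_3=m_1+m_2\quad{\rm (normal)}\ ,\qquad
m_2=m_1+m_3\quad{\rm (inverted)}\ .
\eqno(21)
$$
This zero-sum condition \cite{He,HZ} fixes the masses in terms of the two
splittings. We choose the overall sign so that the heaviest $\tilde m_i$
is positive; the other two are then negative.

Since $M_\nu^\dagger M_\nu=VN^2V^\dagger$, the Hermitian matrix
$$
S\equiv VNV^\dagger=U\,{\rm diag}(\tilde m_1,\tilde m_2,\tilde m_3)\,U^\dagger
\eqno(22)
$$
is determined by the oscillation parameters alone. Here $U$ is the lepton
mixing matrix, and its Majorana phases drop out. We have shown that $S$ is
real with zero diagonal in an eigenbasis of $X$. Conversely, suppose that
$S$ has this property and that the $x_i$ are distinct. Then (20) can be
solved for $G$, and the resulting $M_\nu$ reproduces the oscillation
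parameters.

With $\eta=(m_2-m_1)/(m_2+m_1)$ and
$u_\alpha=|U_{\alpha2}|^2-|U_{\alpha1}|^2$, the diagonal entries of $S$ in
the flavor basis are
$$
\frac{2S_{\alpha\alpha}}{m_1+m_2}=
\begin{cases}
3|U_{\alpha3}|^2-1-\eta\,u_\alpha & {\rm (normal)}\ ,\\
u_\alpha+\eta\,(1-3|U_{\alpha3}|^2) & {\rm (inverted)}\ .
\end{cases}
\eqno(23)
$$
For $\rho=0$ all three must vanish. For small $\theta_{13}$ this requires
inverted ordering and $\cos2\theta_{12}=\eta(1-2\tan^2\theta_{13})$. Since
$\eta\simeq\Delta m^2_{solar}/4\Delta m^2_{atm}$, we recover (2).

For $\rho\neq0$ we neglect $m_e^2/m_\tau^2$ and $m_\mu^2/m_\tau^2$, so
that $X=\tau\tau^\dagger+\rho\,nn^\dagger$ with $\tau=(0,0,1)^T$. We
define
$$
s=\sum_i\tilde m_i|U_{\tau i}|^2\ ,\qquad
t=\sum_im_i^2|U_{\tau i}|^2\ ,\qquad
Q=\frac12\sum_im_i^2\ ,
\eqno(24)
$$
and $\sigma=\sqrt{t-w}$, where $w$ is the smaller root of
$$
\big[m_1m_2m_3+s\,(Q-t-w)\big]^2=4\,(Q-t)\,w\,(t-s^2-w)\ .
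\eqno(25)
$$
The constraint that replaces (2) is
$$
t\leq Q\qquad{\rm and}\qquad |\rho|\ \geq\ \rho_0\equiv\frac{|s|}{\sigma}\ .
\eqno(26)
$$
We shall prove that (26) is necessary, and that it is sufficient when both
inequalities are strict and $s\neq0$. We also show that $\rho_0\leq1$.

First, we prove the necessity. The eigenbasis of $X$ in which $S$ has zero
diagonal contains a vector $z$ orthogonal to $\tau$, and $z^\dagger Sz=0$.
Thus $S$ is not definite on the plane $\tau^\perp$. Its determinant on
that plane is $({\rm adj}\,S)_{\tau\tau}$, which equals $t-Q$ because
${\rm adj}\,S=S^2-Q$ for a traceless matrix. This gives $t\leq Q$.

On the plane $z^\perp$, the matrix $S$ is traceless. Its eigenvalues there
are $\pm\sigma(z)$, where $\sigma(z)^2=Q-z^\dagger S^2z$. If $\rho\neq0$
and $n$ is not parallel to $\tau$, then $z$ spans the kernel of $X$, so
both $\tau$ and $n$ lie in $z^\perp$. From ${\rm tr}\,XS=0$ we obtain
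$$
|s|=|\rho|\,|n^\dagger Sn|\leq|\rho|\,\sigma(z)\ .
\eqno(27)
$$
In the remaining cases $\tau$ is itself a basis vector, so $s=0$ and (27)
is trivial.

It remains to maximize $\sigma(z)$ over unit vectors with $z\perp\tau$ and
$z^\dagger Sz=0$. We work in the mass basis, with phases chosen so that
$\tau$ is real. Both $z^\dagger Sz$ and $\sigma(z)^2$ are then linear in
${\rm Re}(zz^\dagger)$, which ranges over the disk of real $2\times2$
density matrices on $\tau^\perp$. The constraint selects a chord of the
disk, so the maximum is attained at an end of the chord, where $z$ is
real. In a real orthonormal basis $(\tau,\tau',z)$ we have
$$
S=\begin{pmatrix}s&p_1&p_2\\ p_1&-s&p_3\\ p_2&p_3&0\end{pmatrix},\qquad
\begin{array}{l}
t=s^2+p_1^2+p_2^2\ ,\qquad Q=t+p_3^2\ ,\\[2pt]
m_1m_2m_3=s\,(p_2^2-p_3^2)+2p_1p_2p_3\ .
\end{array}
\eqno(28)
$$
Eliminating $p_1$ and $p_3$ gives (25) for $w=p_2^2$, and
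$\sigma(z)^2=s^2+p_1^2=t-w$. Both roots occur. Indeed, each root defines a
matrix (28) with the same eigenvalues and the same $|U_{\tau i}|^2$ as
$S$, and such a matrix differs from $S$ by an orthogonal transformation
fixing $\tau$. The maximum of $\sigma(z)$ is therefore $\sigma$. This
proves (26), and $\sigma^2=s^2+p_1^2$ gives $\rho_0\leq1$.

Next, we prove the sufficiency. Take the real $z$ that attains $\sigma$.
In $z^\perp$ choose a real orthonormal pair $e_1,e_2$ with
$S_{11}=S_{22}=0$ and $S_{12}=\sigma$. Then $S$ is real with zero diagonal
in the basis $(e_1,e_2,z)$. Writing $\tau=e_1\cos\chi+e_2\sin\chi$, we
have $s=\sigma\sin2\chi$. We now choose $n=e_1\cos\psi+e_2\sin\psi$ with
$$
\sin2\psi=-\frac{s}{\rho\,\sigma}\ ,\qquad
\rho\cos2\psi\,\cos2\chi\geq0\ .
\eqno(29)
$$
This is possible for $|\rho|>\rho_0$, and then $\cos2\psi\neq0$. The first
condition makes $X$ diagonal in the same basis, with
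$$
x_{1,2}=\tfrac12\big[1+\rho\pm(\cos2\chi+\rho\cos2\psi)\big]\ ,
\qquad x_3=0\ .
\eqno(30)
$$
The second condition ensures $x_1\neq x_2$. Finally,
$x_1x_2=\rho\sin^2(\psi-\chi)$ can vanish only if $n=\pm\tau$. Since
$s\neq0$, that would require $\rho=-1$ and would violate the second
condition. The $x_i$ are therefore distinct, and (20) gives $G$. This
completes the proof.

The meaning of (26) is seen from (23). In the standard parametrization,
$|U_{\tau3}|^2=c_{13}^2c_{23}^2$ and
$$
u_\tau=\cos2\theta_{12}\,(s_{23}^2-c_{23}^2s_{13}^2)
+s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta\ .
\eqno(31)
$$
For inverted ordering, (26) is an exact bound on the solar angle within
the stated approximation,
$$
\big|u_\tau+\eta\,(1-3c_{13}^2c_{23}^2)\big|
\leq\frac{2\sigma|\rho|}{m_1+m_2}\ .
\eqno(32)
$$
As $\rho\to0$ it approaches $|U_{\tau1}|\simeq|U_{\tau2}|$. Babu and Julio
\cite{BJ} obtained that relation, together with a traceless mass matrix,
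from flavor-changing Higgs couplings. For normal ordering, eigenvalue
interlacing gives $m_1\leq\sigma\leq m_2$, so that
$\rho_0\simeq3c_{13}^2c_{23}^2-1$. The solar angle is then practically
unconstrained.

The best-fit points of Ref.~\cite{NuFit} (variant ATM-IC23) give the
following values.
\begin{center}
\begin{tabular}{lcc}
\hline
 & normal & inverted\\
\hline
$s_{12}^2,\ s_{23}^2,\ s_{13}^2$ & $0.3039,\ 0.480,\ 0.02240$ & $0.3034,\ 0.553,\ 0.02245$\\
$\delta$ & $207^\circ$ & $287^\circ$\\
$\Delta m^2_{21},\ \Delta m^2_{3\ell}$ (meV$^2$) & $74.51,\ 2514$ & $74.38,\ -2526$\\
\hline
$m_1,\ m_2,\ m_3$ (meV) & $28.1,\ 29.4,\ 57.5$ & $49.5,\ 50.3,\ 0.75$\\
$t,\ Q$ (meV$^2$) & $2087,\ 2478$ & $1411,\ 2490$\\
$s,\ \sigma$ (meV) & $15.0,\ 29.4$ & $12.5,\ 37.0$\\
$\rho_0$ & $0.51$ & $0.34$\\
\hline
\end{tabular}
\end{center}
The condition $t<Q$ holds throughout the $3\sigma$ ranges. For normal
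ordering, $\rho_0$ lies between about $0.2$ and $0.65$ over those ranges.

These thresholds are within reach of perturbative couplings. For example,
take
$$
M_1=M_\Phi=\mu_1=10M_2=10^6\ {\rm GeV}\ ,\qquad \tan\beta=0.3\ ,
$$
$$
(\lambda^{(1)}-\lambda^{(2)})_{22}=1.5\ ,\qquad |F_2|^2=2\ .
\eqno(33)
$$
Then $\rho\simeq-0.6$, while the loop parameter $|F_2|^2/16\pi^2$ is only
$0.013$. For normal ordering, (30) gives $x_1\simeq0.79$ and
$x_2\simeq-0.39$. The three entries of $G$ in the basis $(e_1,e_2,z)$ have
moduli of about $25$, $36$ and $74$ meV, so those of $F_1$ lie between
$0.004$ and $0.013$. No hierarchy among them is needed, although the small
ratio of the splittings is fitted rather than explained. The standard
one-loop formula gives
$B(\mu\to e\gamma)=\alpha|(F_2^\dagger F_2)_{e\mu}|^2/(768\pi G_F^2M_2^4)
<3\times10^{-16}$.

We must also consider what has been neglected. Equation (17) contains the
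leading term of order $y^2$ and the leading term of order $y^0$. Each has
relative corrections of order (coupling)$^2/16\pi^2$ times logarithms,
including the two-loop terms of Ref.~\cite{CZ}. There are also power
corrections in $M_2^2/M_\Phi^2$ and $v^2/M_2^2$, and (26) omits
$m_\mu^2/m_\tau^2=0.0035$. We have not calculated the higher loops. They
will shift $\rho_0$ and the relations (21).

The solutions themselves are stable against small corrections. For fixed
$\rho$, the map from $(G,n)$ to the traceless part of
$M_\nu^\dagger M_\nu$, which contains all the oscillation parameters, is
smooth. Its image contains the open set on which sufficiency was proved.
By Sard's theorem almost every point of this set is a regular value. By
the implicit function theorem, a solution at such a point survives any
sufficiently small smooth correction, with slightly shifted $G$ and $n$.
Conversely, the muon mass cannot make a small $\rho$ viable. With the
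exact $X$, the relation ${\rm tr}\,XS=0$ still gives
$|\sum_\alpha m_\alpha^2S_{\alpha\alpha}|\leq|\rho|\,m_\tau^2\max_im_i$,
which requires $|\rho|>0.24$ at both best-fit points.

The relations (21) make the two-singlet model testable. They give
$\sum m_i=0.115$ eV for normal and $0.101$ eV for inverted ordering. For
any Majorana phases they also imply $|(M_\nu)_{ee}|$ above about $9$ and
$19$ meV, respectively, whereas (1) gives zero. The mass sums exceed the
$\Lambda$CDM limit of $0.064$ eV. They are below the limit of $0.166$ eV
obtained from DESI and CMB data with evolving dark energy \cite{DESI}.

If a smaller sum is required, it can be obtained without giving up flavor
conservation. Take two heavy singlets with different values of $J_a/I_a$.
Then $\sum_a\mu_aI_aF_a$ and $\sum_a\mu_aJ_aF_a$ are independent, and (17)
becomes
$$
M_\nu=G\,\frac{y^2}{y_\tau^2}+G'\Lambda+{\rm transpose}\ ,
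\eqno(34)
$$
with arbitrary antisymmetric $G$ and $G'$. The matrix $G$ adjusts the
off-diagonal entries freely, so only
$(M_\nu)_{\alpha\alpha}=2(G'\Lambda)_{\alpha\alpha}$ can be constrained.
No lepton mass is neglected here.

With one light singlet, $(M_\nu)_{\alpha\alpha}\propto(G'n)_\alpha
n_\alpha^*$, and $G'n$ is any vector with $n^TG'n=0$. The three moduli
$|(M_\nu)_{\alpha\alpha}|$ must therefore be the sides of a triangle. This
is also sufficient: take $n_\alpha=e^{i\omega_\alpha}/\sqrt3$, with phases
such that $\sum_\alpha e^{2i\omega_\alpha}(M_\nu)_{\alpha\alpha}=0$.

With two light singlets, we note that the linear map from
$(G'_{e\mu},G'_{e\tau},G'_{\mu\tau})$ to the three entries
$(G'\Lambda)_{\alpha\alpha}$ has determinant
$-2i\,{\rm Im}(\Lambda_{e\mu}\Lambda_{\mu\tau}\Lambda_{\tau e})$. This is
nonzero, for instance, for a diagonal $\lambda_{bc}$ and null vectors
proportional to $(1,1,1)$ and $(1,i,0)$. Four singlets thus give every
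Majorana mass matrix, including the normal hierarchy with $m_1=0$.

In conclusion, the bound (2) is not a consequence of natural flavor
conservation in Zee models. With more than one charged singlet, the
three-loop term in (17) escapes the suppression by the charged-lepton
masses and can be as large as the one-loop term. For two singlets, the
bound is replaced by the sharp condition (26), which the present data
satisfy in either mass ordering for couplings of order one, and the
heaviest mass remains the sum of the other two. A third singlet removes
this mass relation and leaves a triangle inequality among the diagonal
entries. A fourth removes that restriction as well.

\end{document}
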